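# Exact Verification of Quantum Circuits Beyond the Clifford Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amy's path-sum calculus decides the equivalence of Clifford circuits in polynomial time. We extend this guarantee to three classes of circuits with an unbounded number of non-Clifford gates. Equivalence up to phase of two ancilla-free Clifford+$T$ circuits of total $T$-depth five is decidable in deterministic polynomial time. Equivalence up to phase of $T$-depth-one circuits with arbitrarily many ancillas is in coRP, although their amplitudes are #P-hard to compute. This test magnifies any discrepancy by a random element of the group generated by the Clifford symmetries of both circuits. Finally, at every fixed level of the Clifford hierarchy, path-sums with $m$ path variables can be compared in deterministic time $2^{O(m)}\mathrm{poly}(n)$. The dependence on $m$ is optimal under the Exponential Time Hypothesis.

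## 1 Introduction

An equivalence checker for optimized quantum circuits should always return an answer, and should do so quickly. The two demands conflict in general, since exact non-equivalence is NQP-complete [2]. Amy [1] met both for Clifford circuits, using a rewrite system for *path-sums*. The same system verifies many large Clifford+$T$ circuits, but there it is incomplete. We ask how far beyond the Clifford group a complete polynomial-time procedure can reach.

Later work has supplied complete equational theories for path-sums [3] and a complete procedure based on model counting [4], neither with a polynomial time bound. Efficient algorithms are known for Clifford circuits [5], logarithmic $T$-count [6, 7], constant total depth [8], and templates that must agree for all choices of their shared single-qubit gates [9].

The closest work concerns $T$-depth. Nevin [7] proves that the non-identity check is NP-hard at logarithmic $T$-depth, and gives positive results at the smallest depths. These use the fact that one layer of $T$ gates conjugates Pauli operators to Clifford operators. That fact reduces the ancilla-free identity check at $T$-depth at most three to traces of Clifford operators, and we claim no novelty there. With one more layer the traces become cubic exponential sums. Zhang and Zhang [10] show that Pauli expectations are easy at $T$-depth one, while amplitudes at depth one and Pauli expectations at depth two are GapP-hard.

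In this work we give three tests that avoid evaluating such sums. To our knowledge all three results are new.

1. Equivalence of two $T$-depth-one circuits *with ancillas* is in coRP. So is the identity check for ancilla-free circuits with four arbitrary CNOT+$T$ blocks separated by arbitrary Clifford circuits (Corollary 3.6).
2. Equivalence of two ancilla-free circuits whose $T$-depths sum to at most five is in P (Theorem 4.3).
3. For fixed $k$, equivalence of Clifford+$R_k$ path-sums is decidable in time polynomial in the number of qubits and singly exponential in the number of path variables (Theorem 5.3).

The first two results are up to global phase. The third includes the phase, and contains the Clifford decision result of [1] as a special case (Corollary 5.4).

**Preliminaries.** Let $\omega=e^{i\pi/4}$, $R_k=\mathrm{diag}(1,e^{2\pi i/2^k})$ and $T=R_3$. We write $U\propto V$ if $U$ is a non-zero scalar multiple of $V$. As in [1], a circuit with ancillas initialized to $|0\rangle$ denotes an isometry, and no qubit is discarded. Unitaries satisfy $U\propto V$ exactly when $UPU^\dagger=VPV^\dagger$ for all $P$ in a set that generates the Pauli group up to scalars (see [5]).

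A *stabilizer map* is a composition of Clifford gates, preparations $|0\rangle$, projections $\langle0|$ and factors $\sqrt2$. One without inputs is a *stabilizer vector*. The entries of a stabilizer map $M$ form a stabilizer vector $\mathrm{vec}(M)$. We use the following standard facts; for the first two see [11–13].

- **(F1)** In deterministic polynomial time, a stabilizer vector can be recognized as zero or written as $2^{e/2}\sum_{y\in\mathbb Z_2^r}\omega^{q(y)}|Ay\oplus b\rangle$, with $A$ injective and $q=c+2\sum c_iy_i+4\sum c_{ij}y_iy_j$ integral. Its entries can therefore be computed, and its measurement distribution sampled, exactly. Traces of Clifford circuits can also be computed exactly.
- **(F2)** The Clifford group modulo scalars has order $2^{O(n^2)}$. Its elements have unique tableaux, which can be multiplied, inverted and converted to circuits in polynomial time.
- **(F3)** A non-zero Boolean polynomial of degree at most $d$ equals $1$ on at least a $2^{-d}$ fraction of inputs, and on some input of Hamming weight at most $d$.

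All arithmetic takes place exactly in a fixed cyclotomic field.

## 2 Path-sums and layers

### 2.1 Phase polynomials

Fix $k\ge3$ and let $\zeta=e^{2\pi i/2^k}$.

**Definition 2.1 (admissible).** An integer multilinear polynomial $p=\sum_\alpha c_\alpha x^\alpha$ is *admissible* if $2^{|\alpha|-1}$ divides $c_\alpha$ for every $\alpha\ne0$.

For such $p$, the polynomial $p/2^k$ has order at most $k$ in the sense of [1]. Terms of degree above $k$ do not affect $\zeta^p$, so this phase has a description of polynomial size.

Admissibility is preserved by integer linear combinations. As in [1], it is also preserved by substituting affine Boolean functions for the variables. Indeed, a parity has the admissible expansion $\sum_{\alpha\neq0}(-2)^{|\alpha|-1}x^\alpha$ in its variables, and $2pq$ is admissible whenever $p$ and $q$ are.

**Lemma 2.2.** *Let $p$ be admissible.*

*(a) Let $u$ be a unit of a commutative ring in which $u-1$ divides $2$. In the multilinear expansion of $u^{p(x)}$, the coefficient of $x^\alpha$ is divisible by $(u-1)^{|\alpha|}$.*

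*(b) For every integer $c$, the indicator of $p(x)\equiv c\pmod{2^k}$ is a Boolean polynomial of degree less than $2^k$.*

*Proof.* (a) Each factor of $u^{2^j}-1=(u-1)\prod_{i<j}(u^{2^i}+1)$ is divisible by $u-1$. Hence $(u-1)^{|\alpha|}$ divides $u^{c_\alpha}-1$. The claim follows by multiplying out
$$u^{p(x)}=\prod_\alpha\big(1+(u^{c_\alpha}-1)x^\alpha\big).$$

(b) Take $u=1+t$ in $\mathbb Z_2[t]/(t^{2^k})$. Then $u^{2^k}=1$, and the coefficient of $t^{2^k-1}$ in $u^m$ is $1$ exactly when $m\equiv-1\pmod{2^k}$. The indicator is therefore the coefficient of $t^{2^k-1}$ in $u^{p(x)-c-1}$. By (a), it contains no monomial of degree $2^k$ or more. ∎

### 2.2 Layered circuits

**Definition 2.3 (layer).** A *phase gate* is an operator $D=\mathrm{diag}(\omega^{p(x)})$ with $p$ admissible. A *layer* is an operator $L=EDE^\dagger$, given by a Clifford circuit $E$ and a phase gate $D$. It is *simple* if $D$ is a tensor product of powers of $T$. The *local Paulis* of $L$ are $EX_jE^\dagger$ and $EZ_jE^\dagger$ for $1\le j\le n$.

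A circuit *has $d$ layers* if it is presented as $CL_d\cdots L_1$ with $C$ Clifford. Inverses and Clifford conjugates of layers are layers, and both operations preserve simplicity. Moving all Clifford gates to one end thus turns a circuit of $T$-depth $d$ into one with $d$ simple layers. If $U$ and $V$ have $d$ and $d'$ layers, the miter $V^\dagger U$ has $d+d'$.

A CNOT+$T$ circuit of any depth is a phase gate followed by a CNOT circuit. It therefore counts as one layer, which need not be simple.

**Lemma 2.4.** *If $L$ is a layer and $P$ is a Pauli operator, then $LPL^\dagger$ is a Clifford operator, computable exactly in polynomial time. If $L$ is simple and $P$ is one of its local Paulis, then $LPL^\dagger$ is also a linear combination of at most two Pauli operators.*

*Proof.* We may take $E=I$. Then
$$DX^aZ^bD^\dagger=X^aZ^b\,\mathrm{diag}\big(\omega^{p(x\oplus a)-p(x)}\big).$$
In $p(x\oplus a)-p(x)$, the coefficient of $x^\alpha$ is $0$ or $-2c_\alpha$, plus a signed sum of coefficients of larger monomials. It is divisible by $2^{|\alpha|}$, so the diagonal factor is a product of $S$ gates, controlled-$Z$ gates and a power of $\omega$.

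For the second claim, $T$ commutes with $Z$, and $T^mXT^{-m}=\cos(m\pi/4)X+\sin(m\pi/4)Y$. ∎

## 3 A test for one-layer states

### 3.1 Overview

**Definition 3.1 (one-layer state).** A *one-layer state* is a unit vector $\psi\propto CDs$, given by a Clifford circuit $C$, a phase gate $D$ and a non-zero stabilizer vector $s$.

We wish to decide whether two such states are proportional. Their final Clifford circuits may differ, so we have no common basis in which to compute amplitudes. Instead we compare Pauli expectations, chosen by the importance sampling of direct fidelity estimation [14, 15].

This detects states that are far apart, but it could miss an exponentially small difference. The key step is to apply a random Clifford operator that leaves equal states equal and moves unequal states far apart.

### 3.2 Comparing states

The next lemma collects known ingredients. Quadratic derivatives are used to study Pauli expectations in [10, 16], and Clifford stabilizers of cubic phase states appear in [17, 18].

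For $P\in\{I,X,Y,Z\}^{\otimes n}$, put $\langle P\rangle_\psi=\langle\psi|P|\psi\rangle$ and $\mu_\psi(P)=2^{-n}\langle P\rangle_\psi^2$. Orthogonality of the Pauli basis gives
$$|\langle\phi|\psi\rangle|^2=2^{-n}\sum_P\langle P\rangle_\psi\langle P\rangle_\phi.\tag{1}$$
In particular, $\mu_\psi$ is a probability distribution.

**Lemma 3.2.** *Given an $n$-qubit one-layer state $\psi$, in polynomial time we can*

*(a) compute any $\langle P\rangle_\psi$ exactly,*

*(b) sample exactly from $\mu_\psi$, and*

*(c) find $n$ commuting Clifford involutions that fix $\psi$ and have one-dimensional joint eigenspaces.*

*Proof.* Apply (F1) to $s$ and substitute $Ay\oplus b$ into the polynomial of $D$. The map $|y,0\rangle\mapsto|Ay\oplus b\rangle$ extends to an affine permutation, which is Clifford. Hence
$$\psi\propto C'\big(\chi\otimes|0\rangle^{\otimes(n-r)}\big),\qquad\chi=D'|+\rangle^{\otimes r},$$
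for a Clifford $C'$ and a phase gate $D'=\mathrm{diag}(\omega^{p})$. Conjugation by $C'$ permutes the Paulis up to sign, so we may assume $C'=I$. On each $|0\rangle$ factor, the expectations are $1$ for $I,Z$ and $0$ for $X,Y$. On the remaining factor,
$$\langle\chi|X^aZ^b|\chi\rangle=2^{-r}\sum_x(-1)^{b\cdot x}\omega^{p(x)-p(x\oplus a)}=\langle b|s_a\rangle,$$
where $s_a=H^{\otimes r}\mathrm{diag}(\omega^{p(x)-p(x\oplus a)})|+\rangle^{\otimes r}$. By the proof of Lemma 2.4, $s_a$ is a unit stabilizer vector. This proves (a).

For (b), choose $a$ uniformly and draw $b$ from the measurement distribution of $s_a$. On each remaining qubit choose $I$ or $Z$ uniformly.

For (c), take $D'X_jD'^\dagger$ for $j\le r$ and $Z_j$ for $j>r$. These are Clifford by Lemma 2.4. They are the conjugates of $Z_1,\dots,Z_n$ by a single unitary that sends $|0\rangle^{\otimes n}$ to $\psi$. ∎

Let $\mathsf{Compare}(\psi,\phi)$ draw $P$ from $\mu_\psi$ and reject if $\langle P\rangle_\psi\ne\langle P\rangle_\phi$. It never rejects proportional states.

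**Lemma 3.3.** *$\mathsf{Compare}(\psi,\phi)$ rejects with probability at least $\frac12(1-|\langle\phi|\psi\rangle|^2)$.*

*Proof.* Let $B$ be the set of Paulis on which the expectations differ, and let $\delta=\mu_\psi(B)$. The two distributions agree outside $B$, so $\mu_\phi(B)=\delta$ too. In (1), the terms outside $B$ contribute $1-\delta$. By Cauchy–Schwarz, those in $B$ contribute at least $-\delta$. Thus $|\langle\phi|\psi\rangle|^2\ge1-2\delta$. ∎

### 3.3 Amplification

Given one-layer states $\psi$ and $\phi$, let $\Gamma$ be the group generated, modulo scalars, by the $2n$ involutions that Lemma 3.2(c) provides for the two states. It is a subgroup of the finite group in (F2).

**Lemma 3.4 (amplification).** *If $\psi\propto\phi$, then $g\psi\propto\phi$ for all $g\in\Gamma$. Otherwise,*
$$\mathbb E_{g\in\Gamma}\,|\langle\phi|g|\psi\rangle|^2\le\tfrac12.$$

*Proof.* In the first case every generator fixes $\psi$.

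For the second claim, consider the density matrix $\rho=\mathbb E_g\,g|\psi\rangle\langle\psi|g^\dagger$, which commutes with every element of $\Gamma$. The state $\phi$ spans a joint eigenspace of $n$ of the generators, so it is an eigenvector of $\rho$. Its eigenvalue $\lambda$ is the expectation in the statement.

Suppose $\lambda>\frac12$. Since $\rho$ is positive with trace one, $\lambda$ has multiplicity one. Every $g\in\Gamma$ therefore preserves the line through $\phi$, and so $\lambda=|\langle\phi|\psi\rangle|^2$. Moreover, $\phi$ is then a joint eigenvector of the $n$ involutions belonging to $\psi$. It is thus either orthogonal or proportional to $\psi$, and $\lambda>\frac12$ excludes orthogonality. ∎

A typical element of $\Gamma$ might only be expressible as an exponentially long word in the generators. We can still sample one by a theorem of Babai [19] (see also [20]):

> Fix $\varepsilon>0$. Given generators of a finite black-box group and a bound $N$ on its order, a randomized algorithm outputs a group element whose distribution is within total variation distance $\varepsilon$ of uniform. Its cost is polynomial in $\log N$ and the number of generators.

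**Theorem 3.5.** *Deciding whether two one-layer states are proportional is in coRP.*

*Proof.* By (F2), we can run Babai's algorithm on tableaux in polynomial time. Take $\varepsilon=\frac18$ and let $g\in\Gamma$ be the output. Then $g\psi$ is a one-layer state, and we run $\mathsf{Compare}(g\psi,\phi)$.

If $\psi\propto\phi$, the test always accepts. Otherwise Lemmas 3.3 and 3.4 show that it rejects with probability at least $\frac14-\frac18=\frac18$. After $r$ independent repetitions, the probability of a false acceptance is at most $(7/8)^r$. ∎

**Corollary 3.6.** *Proportionality of two maps of the form $CDMD'C'$ is in coRP, where $C,C'$ are Clifford, $D,D'$ are phase gates and $M$ is a non-zero stabilizer map. In particular, equivalence up to phase is in coRP for*

*(a) two circuits with one layer each and any number of ancillas, and*

*(b) two ancilla-free circuits with at most four layers in total.*

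*Proof.* We have
$$\mathrm{vec}(CDMD'C')=(C\otimes C'^{\mathsf T})(D\otimes D')\,\mathrm{vec}(M).$$
The transpose of a Clifford circuit is Clifford, so after normalization this is a one-layer state, and Theorem 3.5 applies.

For (a), include the ancilla preparations in $M$. For (b), the miter $CL_4L_3L_2L_1$ is scalar exactly when $L_2L_1\propto L_3^\dagger L_4^\dagger C^\dagger$. Both sides have the required form. For instance, $L_2L_1=E_2D_2(E_2^\dagger E_1)D_1E_1^\dagger$. ∎

## 4 Completeness at $T$-depth five

For simple layers we can add a fifth layer and remove the randomness. A local Pauli passes through its own simple layer at the cost of two terms. Using this twice reduces a five-layer identity to equations involving a single layer, which we treat first. All linear combinations in this section have given coefficients in $\mathbb Q(\omega)$.

**Lemma 4.1.** *Fix $s$. Let $L$ be a layer, and let $M,M'$ be linear combinations of at most $s$ Clifford operators in total. Then $LML^\dagger=M'$ can be decided in deterministic polynomial time.*

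*Proof.* After a Clifford conjugation, assume that $L$ is a phase gate. By (F1), the entry of $LML^\dagger-M'$ at position $z\in\mathbb Z_2^{2n}$ has the form
$$F(z)=\sum_{j=1}^sc_j\,[z\in V_j]\,\omega^{p_j(z)},$$
with computable affine subspaces $V_j$ and admissible $p_j$.

For each non-empty $J\subseteq\{1,\dots,s\}$ such that $V_J=\bigcap_{j\in J}V_j$ is non-empty, choose affine coordinates on $V_J$. Evaluate $F$ at all points whose coordinate vector has weight at most $7s$, and accept if every value is zero. This takes $O(n^{7s})$ evaluations.

It remains to show that a non-zero $F$ is detected. Suppose $F(z^*)\ne0$, and let $J=\{j:z^*\in V_j\}$. Define Boolean functions $e_j$ as follows.

- For $j\notin J$, let $e_j$ be an affine function that vanishes on $V_j$ and equals $1$ at $z^*$.
- For $j\in J$, let $e_j$ be the indicator of $p_j(z)\equiv p_j(z^*)\pmod8$. Its degree is at most $7$ by Lemma 2.2(b).

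The product $e=\prod_je_j$ has degree at most $7s$, and $e(z^*)=1$. By (F3), $e(z)=1$ at one of the tested points $z\in V_J$. Each summand of $F$ takes the same value at $z$ as at $z^*$, so $F(z)\ne0$. ∎

**Lemma 4.2.** *Let $L$ be a layer and $L'$ a simple layer. Let $K'$ be a Clifford operator, and $K$ a unitary given as a linear combination of at most two Clifford operators. Then $LKL^\dagger=L'K'L'^\dagger$ can be decided in deterministic polynomial time.*

*Proof.* Write $V=LKL^\dagger$ and $W=L'K'L'^\dagger$. We first decide whether $V\propto W$. For each local Pauli $Q$ of $L'$, consider
$$VQV^\dagger=L\,\big[K(L^\dagger QL)K^\dagger\big]\,L^\dagger,\qquad WQW^\dagger=L'\,\big[K'(L'^\dagger QL')K'^\dagger\big]\,L'^\dagger.$$
By Lemma 2.4, the first bracket is a combination of at most four Clifford operators. The second bracket is a combination of at most two Paulis, so $WQW^\dagger$ is a combination of at most two Clifford operators. Lemma 4.1 with $s=6$ decides whether $VQV^\dagger=WQW^\dagger$. We reject unless all $2n$ equations hold, in which case $V=\lambda W$ for some scalar $\lambda$.

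To determine $\lambda$, we find a Pauli $P$ with $\mathrm{tr}(PW)\ne0$. Write $L'=EDE^\dagger$ with $D=\mathrm{diag}(\omega^p)$, and put $K_0=E^\dagger K'E$. Use (F1) to find $a$ with $\langle a|K_0|0\rangle\neq0$. The function
$$\beta(x)=\langle x\oplus a|DK_0D^\dagger|x\rangle=\omega^{p(x\oplus a)-p(x)}\langle x\oplus a|K_0|x\rangle$$
is non-zero. It is a stabilizer vector, since it arises from $\mathrm{vec}(K_0)$ by CNOT gates, projection onto a basis state and a diagonal Clifford operator. We can therefore find $b$ in the support of $H^{\otimes n}\beta$. For $P=EZ^bX^aE^\dagger$,
$$\mathrm{tr}(PW)=\sum_x(-1)^{b\cdot x}\beta(x)\ne0,$$
and (F1) gives this value exactly.

Finally, $\mathrm{tr}(PV)=\mathrm{tr}\big((L^\dagger PL)K\big)$ is a combination of at most two Clifford traces. We have $\lambda=1$ exactly when $\mathrm{tr}(PV)=\mathrm{tr}(PW)$. ∎

**Theorem 4.3.** *Let $U=CL_5L_4L_3L_2L_1$, where $C$ is Clifford and the layers $L_1,L_4$ are simple. Then $U\propto I$ can be decided in deterministic polynomial time. In particular, equivalence up to phase of two ancilla-free Clifford+$T$ circuits whose $T$-depths sum to at most five is in P.*

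*Proof.* It suffices to check $UPU^\dagger=P$ for the $2n$ local Paulis $P$ of $L_1$. This equation rearranges to $L_3KL_3^\dagger=L_4^\dagger K'L_4$, where
$$K=L_2(L_1PL_1^\dagger)L_2^\dagger,\qquad K'=L_5^\dagger(C^\dagger PC)L_5.$$
By Lemma 2.4, $K'$ is Clifford and the unitary $K$ is a combination of at most two Clifford operators. Lemma 4.2 now applies with $L=L_3$ and $L'=L_4^\dagger$.

For the last claim, form the miter and pad it with identity layers. ∎

## 5 Completeness for few path variables

We now allow any number of layers and any fixed $k\geq3$. A *level-$k$ path-sum* is an expression
$$U:|x\rangle\mapsto\frac1{\sqrt{2^m}}\sum_{y\in\mathbb Z_2^m}\zeta^{p(x,y)}|f(x,y)\rangle,$$
where $p$ is admissible and each output $f_i$ is a Boolean polynomial of degree less than $k$. Constant inputs are substituted away. A Clifford+$R_k$ circuit has such a path-sum, with affine outputs and one path variable per Hadamard gate [1]. Every path-sum of bounded order and bounded output degree has bounded level.

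Enumerating inputs and paths takes $2^{n+m}$ steps. Our aim is to remove the $n$ inputs from the exponent. Constants below may depend on $k$, and we put $\kappa=2^{k-1}$.

### 5.1 Sums of phases

The following argument combines a norm bound with a divisibility estimate in the tradition of Ax's theorem [21].

**Lemma 5.1.** *Let $F(x)=\sum_{j=1}^s\zeta^{p_j(x)}$ with each $p_j$ admissible. If $F$ is not identically zero, it is non-zero on at least an $s^{-\kappa}$ fraction of $\mathbb Z_2^n$.*

*Proof.* In $\mathbb Z[\zeta]$, the prime $\eta=\zeta-1$ divides $2$, has norm $2$ and has residue field $\mathbb Z_2$. Let $v$ be the largest integer such that $\eta^v$ divides every value of $F$. The coefficients of $F$ are integer combinations of its values, so $F/\eta^v$ has coefficients in $\mathbb Z[\zeta]$.

The reduction of $F/\eta^v$ modulo $\eta$ is a non-zero Boolean polynomial, and by Lemma 2.2(a) its degree is at most $v$. By (F3), $F$ is non-zero on at least a $2^{-v}$ fraction of inputs.

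A non-zero value of $F$ has norm at least $2^v$ in absolute value. Each of its $\kappa$ Galois conjugates has modulus at most $s$. Hence $2^v\le s^\kappa$. ∎

Random evaluation is therefore a polynomial-time zero test. To derandomize it we use a theorem of Viola [22]:

> For fixed $d$, one can construct in time $(n/\varepsilon)^{O(1)}$ a multiset $\Omega\subseteq\mathbb Z_2^n$ such that, for every Boolean polynomial $g$ of degree at most $d$, the averages of $(-1)^g$ over $\Omega$ and over $\mathbb Z_2^n$ differ by at most $\varepsilon$.

**Lemma 5.2.** *Whether the sum $F$ of Lemma 5.1 vanishes identically can be decided in deterministic time $\mathrm{poly}(n,s)$.*

*Proof.* Let $G(x)=\sum_\sigma|\sigma F(x)|^2$, summed over the Galois group of $\mathbb Q(\zeta)$. If $F(x)\ne0$, its norm is a non-zero integer, so $G(x)\ge1$. By Lemma 5.1, a non-zero $F$ gives $\mathbb E\,G\ge s^{-\kappa}$.

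The function $G$ is a sum of $\kappa s^2$ terms $\zeta^q$ with $q$ admissible. By Lemma 2.2(b), each term can be written as
$$\zeta^{q}=\sum_{c=0}^{2^k-1}\zeta^c\,\frac{1-(-1)^{g_c}}2,\qquad\deg g_c<2^k.$$
Take $\Omega$ with $d=2^k$ and $\varepsilon=s^{-\kappa-2}/(2\kappa^2)$. The average of $G$ over $\Omega$ is then within $\kappa^2s^2\varepsilon=s^{-\kappa}/2$ of $\mathbb E\,G$. So $F$ vanishes identically exactly when it vanishes on $\Omega$. ∎

### 5.2 Equivalence and well-formedness

**Theorem 5.3.** *For level-$k$ path-sums on at most $n$ qubits with at most $m$ path variables, the following can be decided in deterministic time $2^{O(m)}\mathrm{poly}(n)$:*

*(a) whether two path-sums denote the same operator;*

*(b) whether a path-sum with affine outputs denotes an isometry.*

*Proof.* (a) Apply a Hadamard gate to each of the $n'$ outputs. For a path-sum with $m_1$ path variables,
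$$\sqrt{2^{n'+m_1}}\,\langle z|H^{\otimes n'}U|x\rangle=\sum_y\zeta^{p(x,y)+\kappa\,z\cdot f(x,y)}.$$
Here $z\cdot f$ is read as an integer sum of monomials. These have degree at most $k$, so each exponent is admissible in $(x,z)$.

To equalize the two normalizations, multiply the sum with fewer path variables by a power of $\sqrt2=\omega+\omega^{-1}$. Since $-1$ and $\omega$ are powers of $\zeta$, the difference of the two sides is a sum of at most $2^{m+1}$ admissible phases. Apply Lemma 5.2.

(b) Let $f=Ax\oplus By\oplus c$, with $\ell$ input variables. If $\mathrm{rank}[A\;B]<\ell$, the range of $U$ has dimension less than $2^\ell$, and we reject. Otherwise the space $\Delta=\{t:At\in\mathrm{im}\,B\}$ has dimension
$$\ell-\mathrm{rank}[A\;B]+\mathrm{rank}\,B\le m.$$
Taking $m$ to be the actual number of path variables, we have
$$2^m\langle x\oplus t|U^\dagger U|x\rangle=\sum_{y,y':\,B(y\oplus y')=At}\zeta^{p(x,y)-p(x\oplus t,y')}.$$
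The sum is empty for $t\notin\Delta$. For each $t\in\Delta$, Lemma 5.2 decides whether it equals $2^m[t=0]$ for all $x$. ∎

Part (b) addresses the well-formedness question raised in [1], which is coNP-hard without restrictions [23].

**Corollary 5.4.** *Exact equivalence of Clifford+$R_k$ circuits with ancillas and $h$ Hadamard gates is decidable in time $2^{O(h)}$ times a polynomial in the circuit size. For the ancilla-free identity check, $h$ need only count the Hadamard gates between the first and last non-Clifford gates.*

*Proof.* The first claim is Theorem 5.3(a). For the second, write the circuit as $C_2VC_1$, where $C_1,C_2$ are Clifford and $V$ has $h$ Hadamard gates. We must compare $V$ with $C=C_2^\dagger C_1^\dagger$.

Apply (F1) to $\mathrm{vec}(C)$. Its support projects onto all inputs, so Gaussian elimination gives a path-sum for $C$ with $r$ path variables, where each column of $C$ has exactly $2^r$ non-zero entries. A column of $V$ has at most $2^h$ non-zero entries. We reject if $r>h$, and otherwise apply Theorem 5.3(a). ∎

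Clifford circuits are covered by $h=0$. The running time stays polynomial for $h=O(\log n)$, whatever the number of $R_k$ gates.

**Proposition 5.5.** *Under the Exponential Time Hypothesis, the identity check for ancilla-free Clifford+$T$ circuits with $h$ Hadamard gates has no algorithm running in time $2^{o(h)}$ times a polynomial.*

*Proof.* Let $\Phi$ be a 3-CNF formula with $c$ clauses. A reversible circuit with $O(c)$ gates and $O(c)$ work bits $w$ writes a bit $g(x,w)$ on a designated wire, where $g(x,0)=\Phi(x)$. Compute this bit, apply a controlled-$Z$ between it and a new qubit $t$, and uncompute. The result is $G=\mathrm{diag}((-1)^{t\,g(x,w)})$.

Let $N$ flip $t$ exactly when $w=0$. It can be built from $O(c)$ NOT and Toffoli gates, using extra qubits that start in an arbitrary state and are restored [24]. Then
$$(NG)^2=\mathrm{diag}\big((-1)^{[w=0]\Phi(x)}\big),$$
which is the identity exactly when $\Phi$ is unsatisfiable. Over Clifford+$T$ this circuit has $h=O(c)$. The hypothesis excludes a $2^{o(c)}$ algorithm for 3-SAT [25]. ∎

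## 6 Case studies

We apply Section 3 to two verification tasks from [1]. The conclusions are worst-case guarantees, and we report no experiments.

**The hidden shift algorithm.** Let $f,g$ be any Boolean polynomials of degree at most three, with phase oracles $O_f,O_g$. The circuit $H^{\otimes n}O_gH^{\otimes n}O_fH^{\otimes n}$ sends $|0\rangle$ to a multiple of $|s\rangle$ exactly when
$$H^{\otimes n}O_f|+\rangle^{\otimes n}\propto O_gH^{\otimes n}|s\rangle.$$
Both sides are one-layer states, so Theorem 3.5 checks this specification. The case $s=0$ decides whether $f$ is bent with dual $g$ or $g\oplus1$.

Amy and Stinchcombe [26] prove that rewriting succeeds in polynomial time for a Maiorana–McFarland family of any bounded degree. Our test is limited to degree three, but it assumes no structure and no promise that $f$ is bent.

**Clean ancillas.** Let $U=CL_2L_1$, and let $\Pi$ project the ancillas onto $|0\rangle$. The circuit restores its ancillas on every input exactly when $U\Pi U^\dagger=\Pi$, that is,
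$$L_1\Pi L_1^\dagger=L_2^\dagger C^\dagger\Pi CL_2.$$
Both sides have the form in Corollary 3.6, and proportional non-zero projectors are equal. Checking ancilla cleanliness for two-layer circuits, including all circuits of $T$-depth two, is therefore in coRP.

## 7 Conclusion

Complete polynomial-time verification extends from Clifford circuits to total $T$-depth five, to one-layer circuits with ancillas (with one-sided error), and to path-sums of fixed level with logarithmically many path variables. The deterministic algorithms are far from practical. Lemma 4.1, for example, is applied with $O(n^{42})$ evaluation points, a bound we have not tried to optimize.

We have not settled the identity check at every constant $T$-depth, and the range between depth five and the logarithmic-depth hardness of [7] is not addressed by these methods. It would also be useful to derandomize Theorem 3.5, to recover the global phase that it ignores, and to extend it to higher levels of the Clifford hierarchy, where the symmetries of two states need not generate a finite group.
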